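\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Len}{\mathsf{Len}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Constrained Shortest Path Oracles for Planar Digraphs\\ with Almost-Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charalampopoulos, Gawrychowski, Mozes, and Weimann [STOC'19] showed that planar digraphs have exact distance oracles of almost-linear size. Their oracle and its successors handle one weight per arc. In a \emph{constrained shortest path} query, every arc has a length and a cost, and one asks for the cheapest path between two vertices whose length is within a given budget. Optimal paths then no longer form trees, and their lengths violate the Monge inequality. The best oracle we know of that respects the budget is the plain separator construction, with $\tO(n^{3/2})$ space and $\tO(\sqrt n)$ query time.

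We show that almost-linear space suffices. For every fixed $\delta>0$ we construct an oracle with $O(n^{1+\delta})$ space and $O(n^{\delta})$ query time that respects the budget \emph{exactly} and approximates the cost within a constant depending only on $\delta$. A constant loss is necessary: under the Strong Set Disjointness Conjecture, every factor below $4/3$ forces nearly quadratic space once the query exponent is small, even in undirected planar graphs.
\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

A route is often judged by two numbers, such as its travel time and its tolls. Let $G$ be a digraph in which every arc $e$ has a length $\ell(e)$ and a cost $c(e)$. For vertices $u,v$ and a budget $B$, let $\opt(u,v,B)$ be the minimum cost of a $u$-to-$v$ path of length at most $B$, or $\infty$ if there is none. Computing this value is the \emph{constrained}, or \emph{restricted}, shortest path problem. The classical approximation schemes~\cite{Has92,LR01} keep the budget exact and approximate the cost, and we ask the same of a data structure. A \emph{constrained shortest path oracle of stretch $\alpha$} receives $(u,v,B)$ and returns a value $z$ with
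\[
\opt(u,v,B)\le z\le \alpha\cdot\opt(u,v,B).
\]
Indexes for such queries have been engineered for road networks~\cite{Sto12,WXYL16}. We study their worst-case size on planar digraphs. Throughout, lengths and costs are non-negative integers bounded by a polynomial in the number $n$ of vertices, and space is counted in words of $\Theta(\log n)$ bits.

With one weight per arc, planar graphs are well understood. Thorup~\cite{Tho04} gave $(1+\eps)$-approximate oracles of near-linear size. Exact oracles took longer. Building on the Voronoi diagrams of Cabello~\cite{Cab19}, Cohen-Addad, Dahlgaard, and Wulff-Nilsen~\cite{CDW17} obtained logarithmic query time in $O(n^{5/3})$ space. Gawrychowski, Mozes, Weimann, and Wulff-Nilsen~\cite{GMWW18} lowered the space to $O(n^{3/2})$. Charalampopoulos, Gawrychowski, Mozes, and Weimann~\cite{CGMW19} reached $n^{1+o(1)}$ space with $n^{o(1)}$ query time.

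Much less is known with two weights. An oracle of any finite stretch decides whether the distance from $u$ to $v$ is at most $B$, so it has to do the work of an exact distance oracle. Filtser~\cite{Fil21} asked which metric data structures survive a hop constraint. His oracles for general undirected graphs inflate both the length and the number of hops. For an exact budget in planar digraphs, the best bound we know of comes from applying the separator theorem~\cite{LT79} recursively and storing an approximate trade-off curve between every vertex and each of its $O(\sqrt n)$ separator vertices. This leaves open whether almost-linear space and fast queries are possible at any constant stretch.

We show that they are.

\begin{theorem}\label{thm:main}
For every fixed $\delta\in(0,1)$, every $n$-vertex planar digraph has a constrained shortest path oracle with stretch $2^{O(1/\delta^3)}$, space $O(n^{1+\delta})$, and query time $O(n^{\delta})$. It can be constructed in expected polynomial time.
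\end{theorem}

The same structure answers hop-constrained queries with no error in the length. Let $d^{(h)}(u,v)$ be the minimum length of a path with at most $h$ arcs. With unit costs, the structure returns a value between $d^{(O(h))}(u,v)$ and $d^{(h)}(u,v)$; see Lemma~\ref{lm:len}.

A single query admits an approximation scheme, so one might expect the stretch to improve to $1+\eps$. Our second result rules this out under a standard conjecture, stated in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
Assume the Strong Set Disjointness Conjecture. For every $\xi\in(0,1)$, there is no constrained shortest path oracle for undirected planar graphs with stretch less than $4/3$, space $O(n^{2-\xi})$, and query time $O(n^{\xi/24})$.
\end{theorem}

The exact budget is the source of this hardness. To complete the picture, we record that a direct adaptation of Thorup's oracle gives stretch $1+\eps$ once the budget may be slightly exceeded.

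\begin{theorem}\label{thm:slack}
For every $\eps\in(0,1)$, every $n$-vertex planar digraph has a data structure of size $O(n\eps^{-3}\log^3 n)$ that, given $(u,v,B)$, returns in $O(\eps^{-5}\log^2 n)$ time a value $z$ with $\opt(u,v,(1+\eps)B)\le z\le(1+\eps)\opt(u,v,B)$.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|}
\hline
Budget & Stretch & Space & Query time & Reference\\ \hline
exact & (no costs) & $n^{1+o(1)}$ & $n^{o(1)}$ & \cite{CGMW19}\\ \hline
exact & $1+\eps$ & $\tO(n^{3/2}/\eps)$ & $\tO(\sqrt n/\eps)$ & separators\\ \hline
exact & $O_\delta(1)$ & $O(n^{1+\delta})$ & $O(n^{\delta})$ & Theorem~\ref{thm:main}\\ \hline
exact & $<4/3$ & at least $n^{2-o(1)}$ & $n^{o(1)}$ & Theorem~\ref{thm:lower}\\ \hline
$1+\eps$ & $1+\eps$ & $\tO(n/\eps^3)$ & $\tO(1/\eps^5)$ & Theorem~\ref{thm:slack}\\ \hline
\end{tabular}
\caption{Oracles for planar digraphs. The fourth row is a conditional lower bound.}
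\end{table}

We do not determine the smallest stretch that allows almost-linear space. The range between $4/3$ and the constant in Theorem~\ref{thm:main} remains open, as does almost-linear construction time.

\subsection{Previous and New Techniques}

We keep the outer recursion of~\cite{CGMW19}. The graph is divided into a constant number of levels of pieces. A query moves one endpoint $u$ to a \emph{site} on the boundary of the next larger piece, namely the site at which the path to $v$ leaves that piece for the last time. The difficulty is to find this site with a structure whose size is close to the number of sites.

With one weight, the vertices served by a site form a connected Voronoi cell. The cell of $v$ is found by a centroid search, each step of which compares two vertices in a shortest path tree~\cite{GMWW18}. Both parts fail under a cost bound. Optimal paths from different sites can cross, since the path that reaches a vertex sooner may have spent more. Optimal paths from one site do not form a tree, for the same reason.

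We restore connected cells by paying in cost. When two paths meet, the one that arrives later can adopt the prefix of the other. Its length does not grow, and its cost bound doubles. Repeating this without control would make the cost unbounded, so we count the sites that offer an earlier arrival somewhere on a path. If there are many, a small hitting set of sites contains one, and the path is handed to that set. If there are few, a random subset of the sites has a fair chance of containing the path's own site and none of its rivals, as in the argument of Clarkson and Shor~\cite{CS89}. The paths assigned to one subset form disjoint connected sets. The hitting sets shrink polynomially, so a constant number of doublings is enough.

To locate $v$ among disjoint connected sets, we separate them by closed walks, as in~\cite{LT79}. We find the side containing $v$ by counting, modulo $2$, the crossings of the closed walk with a fixed curve that starts next to $v$. This needs no shortest path tree, but it needs crossing parities for long walks that we cannot afford to store edge by edge.

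We therefore assemble all paths from a library of walks, again at a constant loss in cost. A library walk of a piece is a sequence of subwalks from the libraries of its children. Hitting sets in the style of Ullman and Yannakakis~\cite{UY91} keep the library small. We shortcut each library walk until its visits to the children fall into few classes of disjoint visits. Counting the crossings of one class is then again a search among disjoint connected sets, one level lower.

\subsection{Related Work}

For a single source with slack in both weights, Bernstein~\cite{Ber12} gave an almost-linear time algorithm for undirected graphs. The directed case is treated in~\cite{ABK25,Ash26}, and~\cite{ABK25} also solves the all-pairs problem, whose output has quadratic size. Hop-constrained tree embeddings were introduced in~\cite{HHZ21}. Recent work on length-constrained network design in planar graphs~\cite{HH25,CJ26,HHJK26} applies path separators to a mixture of length and cost, as we do for Theorem~\ref{thm:slack}. Those algorithms exceed the length bound. Later improvements to exact planar oracles with one weight appear in~\cite{LP21,MP26}. Our lower bound encodes sets as shortcuts in a grid, a device used for dynamic planar problems by Abboud and Dahlgaard~\cite{AD16}.

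\section{Preliminaries}

Fix $D=\lceil 5/\delta\rceil$, and put $b=\lceil n^{1/D}\rceil$ and $m=\lceil n^{1/D^2}\rceil$. We assume that $n$ is large. Hidden constants may depend on $D$, except in the bounds $2^{O(D^2)}$ and $2^{O(D^3)}$. The notation $\tO$ also hides powers of $\log n$.

\paragraph{Cost scales.} Let $f_C(u,v)$ be the minimum length of a $u$-to-$v$ walk of cost at most $C$. Let $\mathcal C=\{0,1,2,4,\dots,C_{\max}\}$, where $C_{\max}$ is the first power of two that is at least the total cost of all arcs. Then $|\mathcal C|=O(\log n)$, and $f_C=f_{C_{\max}}$ for $C>C_{\max}$.

\paragraph{Hitting sets.} Given $n^{O(1)}$ subsets of a set $U$, each of size at least $q$, the greedy algorithm finds $O(|U|\log n/q)$ elements that hit all of them.

\paragraph{Triangulation.} We may assume that the underlying undirected graph $G=(V,E)$ is a simple plane triangulation of maximum degree $9$, in which some edges carry no arc. To arrange this, triangulate the input, replace each vertex by a cycle with arcs of length and cost zero in both directions, and triangulate each face in zigzag fashion. The size grows by a constant factor. Walks follow arcs. Adjacency, connectivity, trees, and cycles refer to the undirected graph.

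\paragraph{Crossing parities.} We view an edge set, a walk, or a walk in the dual graph as a vector in $\mathbb F_2^E$, and write $\ip{\cdot}{\cdot}$ for the inner product. An edge set is \emph{even} if all its degrees are even. For each vertex $v$, fix an incident face $\phi(v)$. We use three standard facts.
\begin{itemize}
\item[(F1)] An even set $Z$ gives a $2$-coloring of the faces in which the color changes exactly across the edges of $Z$. The colors at the ends of a dual walk $\gamma$ differ by $\ip Z\gamma$.
\item[(F2)] A closed dual walk $\gamma$ gives a $2$-coloring of the vertices. The colors at the ends of a walk or path $Q$ differ by $\ip Q\gamma$.
\item[(F3)] If $X\subseteq V$ is connected, any two faces incident with $X$ are joined by a dual path that crosses only edges with an endpoint in $X$.
\end{itemize}

\paragraph{Connected pieces.} A \emph{hole} of a vertex set $P$ is a component of $G-P$. We need a recursive division with few holes~\cite{Fre87,KMS13} whose pieces are disjoint connected vertex sets. We derive it from Miller's theorem.

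\begin{theorem}[Miller~\cite{Mil86}]\label{thm:miller}
Consider a $2$-connected plane graph with $N$ vertices and faces of size $O(1)$. Suppose the faces have non-negative weights, none above $2/3$ of the total. In polynomial time one can find a simple cycle with $O(\sqrt N)$ edges that has at most $2/3$ of the weight on each side.
\end{theorem}

\begin{lemma}\label{lm:pieces}
In polynomial time one can find partitions $\mathcal P_0,\dots,\mathcal P_D$ of $V$, each refining the next, where $\mathcal P_0$ consists of singletons and $\mathcal P_D=\{V\}$, such that every $P\in\mathcal P_j$ is connected and has at most $b^j$ vertices, $O(b^{j/2})$ leaving edges, $O(1)$ holes, and, if $j\ge1$, $O(b)$ children in $\mathcal P_{j-1}$.
\end{lemma}

\begin{proof}
We first split a connected vertex-weighted set $X$ into $O(1)$ connected parts, joined by $O(\sqrt{|X|})$ edges, so that each part is a single vertex or has at most $2/3$ of the weight. If for some $x$ every component of $G[X]-x$ has at most $2/3$ of the weight, use these components and $\{x\}$.

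Otherwise, consider the incidence tree of the vertices and blocks of $G[X]$. Direct one edge out of each vertex $x$, toward the heavy component of $G[X]-x$, and direct all other edges into vertices. A sink is a block $K$. Each vertex of $K$, together with the part of $X$ hanging from it, has less than $1/3$ of the weight. So $K$ has at least four vertices and is $2$-connected. Subdivide every edge of the dual of $K$, put these weights on its faces, and apply Theorem~\ref{thm:miller}. The cycle corresponds to a cut of $K$ with two connected sides, which gives the split.

To control holes, mark a neighbor in $X$ of each hole of $X$. A part has at most $O(1)$ more holes than marks, since a hole marked elsewhere is joined to another part. We follow every split by a second split of each part, weighted by that part's own marks. A bound $h$ on the number of holes then becomes $2h/3+O(1)$, so it stays constant.

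Now let $P\in\mathcal P_j$ with $j\ge2$, and let $r=b^{j-1}$. In a first phase, split by cardinality until all parts have at most $r$ vertices. Charging $O(|X|^{-1/2})$ to each vertex of a split set $X$ shows that $O(b\sqrt r)$ edges are cut. In a second phase, split each part that has more than $\kappa\sqrt r$ leaving edges, weighting vertices by their leaving edges. For a large constant $\kappa$, each new part has at most $3/4$ as many leaving edges, and their total grows by $O(\sqrt r)$.

To count the splits, use the potential $\sum_X\max\{0,w(X)-\theta\}$. In the first phase, $w$ is cardinality and $\theta=r/8$. In the second, $w$ counts leaving edges and $\theta=\kappa\sqrt r/8$. In both phases the potential starts at $O(b\theta)$, and each split lowers it by $\Omega(\theta)$. Hence $P$ has $O(b)$ children.
\end{proof}

Members of $\mathcal P_j$ are \emph{pieces of level $j$}; there are $O(n/b^j)$ of them. A \emph{$j$-edge} joins two different pieces of level $j$. Let $\rank(v)\in\{0,\dots,D-1\}$ be the largest $j$ such that $v$ is incident with a $j$-edge. The \emph{portals} of a level-$j$ piece $P$ are its vertices of rank at least $j-1$, and we denote them by $S(P)$. Its \emph{sites} are its neighbors outside $P$, denoted by $N(P)$. Both sets have size $O(b^{(j+1)/2})$, so
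\begin{equation}\label{eq:size}
\sum_P \bigl(|S(P)|+|N(P)|\bigr)^2=O(nb).
\end{equation}
Finally, fix a spanning tree $T_0$ of $G$ that induces a connected subtree on every piece.

\section{Oracles That Respect the Budget}

Section~\ref{sec:fans} gives a search procedure for disjoint connected sets. Section~\ref{sec:stored} builds the library of walks, and Section~\ref{sec:parity} computes their crossing parities. Section~\ref{sec:leave} uses these tools to find where a path leaves a piece. Section~\ref{sec:oracle} assembles the oracle.

\subsection{Searching Among Disjoint Connected Sets}\label{sec:fans}

\begin{definition}[Fan]
A \emph{fan} consists of a spanning tree $T$ of $G$, two vertex sets $H,H'$ (possibly equal) that induce connected subtrees of $T$, and pairwise disjoint connected sets $X_1,\dots,X_k\subseteq V\setminus(H\cup H')$. Each $X_t$ has a neighbor in $H'$ and contains a \emph{root} $s_t$ adjacent to $H$. Each $x\in X_t$ comes with an \emph{access walk} from $s_t$ to $x$ inside $X_t$.
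\end{definition}

\begin{lemma}\label{lm:split}
For a fan with $k\ge12$, there are an even set $\Gamma$, with a coloring of the faces as in (F1), and a partition $\{1,\dots,k\}=J\cup I_0\cup I_1$ with $|J|\le2$ and $|I_0|,|I_1|\le 3k/4$, such that for $i\in\{0,1\}$:
\begin{itemize}
\item[(1)] $\Gamma$ is a sum of $O(1)$ paths of $T$, single edges, and access walks.
\item[(2)] If $t\in I_i$, every face incident with $X_t$ has color $i$.
\item[(3)] Any two faces of color $1-i$ are joined by a dual walk that crosses no edge of $T[H]$ or $T[H']$ and, for $t\in I_i$, no edge from $X_t$ to $X_t\cup H\cup H'$.
\end{itemize}
\end{lemma}

\begin{proof}
Root $T$ in $H$ and change parents as follows. The parent of $s_t$ becomes a neighbor in $H$. The other vertices of $X_t$ point toward $s_t$ along a spanning tree of $G[X_t]$. All remaining vertices keep their parents. The result is a spanning tree $T'$ containing $T[H]$ and $T[H']$. A path to the root in $T'$ follows $T$ until it reaches $H$ or some $X_a$. In the second case it runs inside $X_a$ to $s_a$ and enters $H$. Inside $H$ it follows $T$.

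The edges outside $T'$ form a spanning tree $T^*$ of the dual, of maximum degree $3$. Put a token on $\phi(s_t)$ for each $t$. A face receives at most three tokens. Take a centroid of $T^*$ and the edge $e$ to its heaviest branch. Each component of $T^*-e$ has at least $(k-3)/3\ge k/4$ tokens. These components are the two sides of the fundamental cycle $Z$ of $e$ in $T'$.

The cycle $Z$ is the sum of $e$ and the root paths of its two endpoints. These paths cannot both meet the same $X_a$. If they did, $Z$ would avoid the connected set $H\cup\bigcup_{t\ne a}X_t$, and by (F3) one side would have $k-1$ tokens. Let $J$ index the at most two sets that the paths meet. Then $Z$ passes through $X_a$ for $a\in J$ and avoids the other sets. By (F3), for $t\notin J$ all faces incident with $X_t$ have the same $Z$-color. This color defines $I_0$ and $I_1$, and the tokens show that each has size at most $3k/4$.

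For $a\in J$, replace the part of $Z$ inside $X_a$ by the access walk with the same ends. This gives $\Gamma=Z+\sum_{a\in J}Y_a$, where $Y_a$ is an even set inside $G[X_a]$, and (1) holds. The set $U_a=H\cup H'\cup\bigcup_{t\neq a}X_t$ is connected and disjoint from $X_a$. So all faces incident with $U_a$ have the same $Y_a$-color, which we call $0$. Define the $\Gamma$-color as the sum of the $Z$-color and the $Y_a$-colors. Then (2) holds.

For (3), call the listed edges forbidden. The faces of $Z$-color $1-i$ are joined within $T^*-e$. The edges crossed are outside $T'$ and have no endpoint in any $X_t$ with $t\in I_i$, so none is forbidden. Any other face of $\Gamma$-color $1-i$ has $Y_a$-color $1$ for some $a\in J$. Walk from it toward a face of $Y_a$-color $0$, and stop just before the first crossing of $Y_a$. No edge crossed so far has an endpoint in $U_a$, and the last face is incident with $X_a$. Since $Z$ passes through $X_a$, (F3) lets us continue to a face of $Z$-color $1-i$, crossing only edges with an endpoint in $X_a$. Forbidden edges have both endpoints in $U_a$, so we cross none.
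\end{proof}

The \emph{search tree} of a fan applies Lemma~\ref{lm:split} at its root and recurses on the subfans indexed by $I_0$ and $I_1$. A leaf holds fewer than $12$ sets. The tree has $O(k)$ nodes and depth $O(\log n)$.

\subsection{A Library of Walks}\label{sec:stored}

Each piece $P$ will have a set of \emph{stored walks} in $G[P]$. An \emph{atom} of $P$ is a subwalk of one of them. A level-$0$ piece stores only its one-vertex walk. At higher levels, a \emph{visit} of a stored walk is a maximal subwalk inside one child. All visits other than the first and the last are \emph{inner}.

\begin{lemma}\label{lm:library}
The stored walks can be chosen so that:
\begin{itemize}
\item[(1)] For every level-$j$ piece $P$ and every walk $\pi$ in $G[P]$ between portals of $P$, some concatenation of $O(1)$ stored walks of $P$ has the same ends, length at most $\ell(\pi)$, and cost at most $4^jc(\pi)$.
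\item[(2)] Every visit is a concatenation of $O(1)$ atoms of the child containing it.
\item[(3)] The inner visits of each stored walk fall into $O(m)$ classes of pairwise vertex-disjoint visits.
\item[(4)] The total number of visits is $\tO(nb^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $P$ have level $j\ge1$, and write $S=S(P)$.

\emph{Choosing the walks.} For $s,t\in S$ and $C\in\mathcal C$, fix a shortest simple $s$-to-$t$ path in $G[P]$ of cost at most $C$, if one exists. Call these the reference paths. Choose sets $S=S_0\supseteq S_1\supseteq\dots\supseteq S_{D+1}=\emptyset$ with $|S_i|=\tO(|S|/b^i)$, such that $S_i$ contains one of any $b^i$ consecutive portals on a reference path. They are obtained by taking a hitting set for each $i$ and adding to it those of larger index.

For each $i$, each $s,t\in S_i$, and each $C\in\mathcal C$, select a shortest $s$-to-$t$ walk in $G[P]$ among those with cost at most $C$ and at most $b^{i+1}$ occurrences of portals, if one exists. Every visit starts at a portal. So the selected walks have $\sum_i\tO(|S_i|^2b^{i+1})=\tO(|S|^2b)$ visits in total. The remaining steps create no visits, and (4) follows from~\eqref{eq:size}.

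Given $\pi$, some reference path with the same ends is no longer and costs at most $2c(\pi)$. Let $x_i$ and $y_i$ be its first and last vertices in $S_i$, and let $p$ be the largest index for which they exist. Cut the path at $x_0,\dots,x_p,y_p,\dots,y_0$. Each part has, for some $i$, both ends in $S_i$ and at most $b^{i+1}$ portals. It can therefore be replaced by a selected walk that is no longer and costs at most twice as much. The total cost is at most $4c(\pi)$.

\emph{Replacing the visits.} Both ends of a visit are portals of $P$, and hence portals of the child containing the visit. Replace each visit using (1) for that child. Lengths do not grow, and costs grow by a factor of at most $4^{j-1}$. This gives (1) and (2).

\emph{Shortcutting.} Process each walk in rounds. Initially all its inner visits are active. A round scans the active visits in order. If the current visit meets fewer than $m$ later active visits, retire it. Otherwise, take the last active visit that it meets, and delete the closed subwalk between two occurrences of a common vertex, one in each visit. The two visits fuse into one, which is active in the next round. The scan resumes after it.

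A fusion consumes more than $m$ active visits. Their number thus falls by a factor of $m$ per round, and there are $O(1)$ rounds. A round at most doubles the number of atoms per visit, so (2) is preserved. Deletions increase neither length nor cost, so (1) is preserved. Among the surviving visits retired in one round, each meets fewer than $m$ later ones. Greedy coloring in reverse order puts them into $m$ classes of disjoint visits. This proves (3).
\end{proof}

\begin{lemma}\label{lm:short}
If $f_C(u,v)<\infty$, there is a $u$-to-$v$ walk made of $O(1)$ atoms with length at most $f_C(u,v)$ and cost at most $4^DC$.
\end{lemma}

\begin{proof}
Assume $u\ne v$ and take a path attaining $f_C(u,v)$. Let $x_j$ be the tail of its first $j$-edge and $y_j$ the head of its last. Let $p$ be the largest index for which they exist. Cut the path at $u=x_0,\dots,x_p,y_p,\dots,y_0=v$. For some $j$, each part contains no $(j+1)$-edge and has ends of rank at least $j$. It therefore joins two portals inside one level-$(j+1)$ piece. Apply Lemma~\ref{lm:library}(1) to each part.
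\end{proof}

A stored walk is represented by its list of child atoms and connecting edges. Since $D$ is constant, it has $n^{O(1)}$ edges. An atom is given by a stored walk and two positions, so it takes $O(1)$ words.

\subsection{Computing Crossing Parities}\label{sec:parity}

For each piece $P$, fix an incident face $\phi(P)$, using $\phi(v)$ for the level-$0$ piece $\{v\}$. For a piece $P'$ with parent $P$, let $\gamma(P')$ be a dual path from $\phi(P')$ to $\phi(P)$ that crosses only edges with an endpoint in $P$. It exists by (F3) and has $O(|P|)$ edges, so these paths have total size $O(nb)$.

For $v\in P$, let $\gamma(v,P)$ be the concatenation of the paths $\gamma(P')$ over the proper descendants $P'$ of $P$ that contain $v$. It runs from $\phi(v)$ to $\phi(P)$ and crosses only edges with an endpoint in $P$. By (F1), the color of $\phi(v)$ under an even set $\Gamma$ is the color of $\phi(P)$ plus $\ip{\Gamma}{\gamma(v,P)}$.

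\begin{lemma}\label{lm:parity}
There is a data structure of size $\tO(nb^3)$ that returns $\ip Q{\gamma(v,V)}$ in $\tO(m^D)$ time, where $v$ is any vertex and $Q$ is a single edge, a path of $T_0$, or an atom.
\end{lemma}

\begin{proof}
\emph{Edges and tree paths.} For each $\gamma(P')$, store its edges in sorted order. Each of its edges in $T_0$ lies above a subtree, which is an interval in preorder. Store the endpoints of these intervals in sorted order too. A path of $T_0$ is the sum of two root paths, so binary search gives $\ip Q{\gamma(P')}$ for an edge or a tree path $Q$. Summing $O(1)$ such values gives $\ip Q{\gamma(v,P)}$ for any $P\ni v$.

\emph{Atoms against high-level paths.} Let $Q$ be an atom of $P$, and let the parent of $P'$ be $P$ or an ancestor of $P$. There are $O(b)$ such pieces $P'$. For each of them and each stored walk of $P$, store the products with $\gamma(P')$ of all prefixes of the walk's list. Then $\ip Q{\gamma(P')}$ is a sum of two stored values and the values of at most two atoms of children. Recursion computes it in $O(\log n)$ time. By Lemma~\ref{lm:library}(4), the space is $\tO(nb^3)$.

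If the parent of $P'$ is disjoint from $P$, then $\ip Q{\gamma(P')}=0$. So only one task is left: given an atom $Q$ of $P$ and $v\in P$, compute $\ip Q{\gamma(v,P)}$. Let $q_j$ be the time for this task when $P$ has level $j$. At level $0$ the answer is $0$. Otherwise let $P'$ be the child containing $v$. Since $\gamma(v,P)=\gamma(v,P')+\gamma(P')$, it suffices to compute $\ip Q{\gamma(v,P')}$.

\emph{Reduction to range sums.} A \emph{passage} through $P'$ is an inner visit to $P'$ together with its entering and leaving edges. Only edges of $Q$ with an endpoint in $P'$ matter. They form a consecutive range of the passages through $P'$ of one stored walk, plus $O(1)$ single edges and atoms of $P'$. These remaining parts, or any one passage, can be evaluated directly in $O(q_{j-1}+\log n)$ time.

Group the passages of the stored walk through $P'$ by their class in Lemma~\ref{lm:library}(3), by the hole $H$ of $P'$ from which they enter, and by the hole $H'$ into which they leave. There are $O(m)$ groups. Fix one, with passages $Q_1,\dots,Q_k$ in walk order, and put
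\[
x_t(v)=\ip{Q_t}{\gamma(v,P')}.
\]
We must sum $x_t(v)$ over an interval of indices.

The group is a fan. The set $X_t$ consists of the vertices of the $t$-th visit, its root is the first vertex, and the access walks are prefixes of the visit. The tree $T$ consists of $T_0[P']$, a spanning tree of each hole of $P'$, and one edge from each hole to $P'$. Store the search tree of this fan. Edges inside holes contribute nothing to a product with $\gamma(v,P')$. Without them, each $\Gamma$ is a sum of $O(1)$ paths of $T_0$, single edges, and atoms of $P'$. We store these and the color of $\phi(P')$. The color of $\phi(v)$ then takes $O(q_{j-1}+\log n)$ time.

\emph{Summing over the far side.} At each node and for each $i\in\{0,1\}$, choose a vertex $v_i\in P'$ such that $\phi(v_i)$ has color $1-i$, if there is one. Store $I_i$ in sorted order, with the prefix sums of $x_t(v_i)$.

Suppose $\phi(v)$ has color $1-i$. Let $\rho$ be the dual walk from $\phi(v)$ to $\phi(v_i)$ given by Lemma~\ref{lm:split}(3). The closed dual walk $\gamma(v,P')+\gamma(v_i,P')+\rho$ crosses no edge of $T[H]$ or $T[H']$. Its vertex coloring is therefore constant on $H$ and on $H'$. Every $Q_t$ runs from $H$ to $H'$, so by (F2) all $Q_t$ have the same product $\eta$ with this closed walk. For $t\in I_i$, the walk $\rho$ does not cross $Q_t$. Hence
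\[
x_t(v)=x_t(v_i)+\eta\qquad\text{for all }t\in I_i.
\]
We find $\eta$ by evaluating one such $x_t(v)$ directly. Two binary searches then give the contribution of $I_i$ to the range sum. We evaluate the indices in $J$ directly and descend to the child for $I_{1-i}$. At a leaf we evaluate all indices directly.

Thus $q_j=O(m\log n)\cdot(q_{j-1}+\log n)$, which gives $q_D=\tO(m^D)$. The search trees use $O(\log n)$ words per visit.
\end{proof}

\subsection{Leaving a Piece}\label{sec:leave}

The next lemma takes the place of point location in a Voronoi diagram.

\begin{lemma}\label{lm:leave}
There is a power of two $\beta=2^{O(D^2)}$ with the following property. For every piece $R$, vertex $u\in R$, and $C\in\mathcal C$, there is a structure of size $\tO(m|N(R)|)$ that, given $v\notin R$ and access to Lemma~\ref{lm:parity}, lists $\tO(m)$ sites of $R$ in $\tO(m^{D+1})$ time. If $f_C(u,v)<\infty$, some listed site $s$ satisfies
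\begin{equation}\label{eq:leave}
f_{\beta C}(u,s)+f_{\beta C}(s,v)\le f_C(u,v).
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega(s)=f_{4^DC}(u,s)$. We work in rounds $i=0,1,\dots$, with a set $\Sigma_i$ of sites and a set of \emph{pending} vertices. Each pending $v$ has a walk $W_v$ in $G-R$ from a site $\sigma(v)\in\Sigma_i$ to $v$. It consists of $O(2^i)$ atoms and satisfies
\begin{equation}\label{eq:inv}
\omega(\sigma(v))+\ell(W_v)\le f_C(u,v),\qquad c(W_v)\le 2^i4^DC.
\end{equation}
Initially $\Sigma_0=N(R)$, and all $v\notin R$ with $f_C(u,v)<\infty$ are pending. For $W_v$, take the walk of Lemma~\ref{lm:short} and keep the part that starts just after its last vertex in $R$.

The \emph{time} of a position on $W_v$ is $\omega(\sigma(v))$ plus the length of the prefix up to that position. Break ties between times by a fixed order on the sites. A site $s\ne\sigma(v)$ is a \emph{rival} of $v$ if, for some pending $v'$ with $\sigma(v')=s$, some vertex occurs on $W_{v'}$ at an earlier time than one of its occurrences on $W_v$. All these notions refer to the walks at the start of the round. Call $v$ \emph{heavy} if it has at least $m$ rivals, and \emph{light} otherwise.

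\emph{Heavy vertices.} Let $\Sigma_{i+1}\subseteq\Sigma_i$ hit the rivals of every heavy vertex, with $|\Sigma_{i+1}|=O(|\Sigma_i|\log n/m)\le|\Sigma_i|/\sqrt m$. For heavy $v$, take a rival in $\Sigma_{i+1}$ and a walk $W_{v'}$ that witnesses it. The new walk of $v$ follows $W_{v'}$ to the common vertex and then continues along $W_v$. Its arrival time does not grow, and the bounds on its cost and its number of atoms double. So~\eqref{eq:inv} holds for round $i+1$, in which exactly the heavy vertices are pending. No vertex is heavy once $|\Sigma_i|\le m$. Hence $i\le2D^2$ in every round, and we set $\beta=2^{2D^2}4^D$.

\emph{Light vertices.} Form a subset $A\subseteq\Sigma_i$ by keeping each site independently with probability $1/m$. For light $v$, the probability that $A$ contains $\sigma(v)$ and no rival of $v$ is at least $\frac1m(1-\frac1m)^{m-1}\ge\frac1{em}$. So we can fix $O(m\log n)$ subsets and assign every light vertex to one with this property.

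For such a subset $A$ and $s\in A$, let $X_s$ be the union of the vertex sets of the walks $W_v$ with $v$ assigned to $A$ and $\sigma(v)=s$. These sets are pairwise disjoint. Indeed, if two such walks from different sites shared a vertex, the site that arrives earlier would be a rival of the other walk's endpoint, and it lies in $A$. The nonempty sets $X_s$ therefore form a fan with $T=T_0$ and $H=H'=R$. The root of $X_s$ is $s$, and the access walks are prefixes of the walks $W_v$.

Store the search tree of this fan. A node holds its set $J$, the color of $\phi(V)$, and $\Gamma$ as a sum of $O(1)$ paths of $T_0$, edges, and atoms. The sets $X_s$ are not stored, so the tree takes $O(|N(R)|)$ words.

\emph{Query.} Search each of the $O(m\log n)$ trees from all rounds. At a node, list the sites in $J$, compute the color $a$ of $\phi(v)$ by Lemma~\ref{lm:parity}, and descend to the child for $I_a$. At a leaf, list all its sites. The size and time bounds follow.

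If $f_C(u,v)<\infty$, then $v$ is light in some round and belongs to $X_{\sigma(v)}$ in one of that round's fans. By Lemma~\ref{lm:split}(2), the search keeps $\sigma(v)$ until it lists it. Then~\eqref{eq:inv} gives~\eqref{eq:leave} for $s=\sigma(v)$.
\end{proof}

\subsection{The Oracle: Proof of Theorem~\ref{thm:main}}\label{sec:oracle}

\subsubsection{The Construction}

\begin{tcolorbox}
\textbf{Step 1.} Compute the pieces of Lemma~\ref{lm:pieces}. For each vertex, store its rank and the pieces containing it.

\medskip
\textbf{Step 2.} Build the library of Lemma~\ref{lm:library} and the structure of Lemma~\ref{lm:parity}.

\medskip
\textbf{Step 3.} For every piece $R$, portal $u\in S(R)$, and $C\in\mathcal C$, store $f_C(u,s)$ for all $s\in S(R)\cup N(R)$, and build the structure of Lemma~\ref{lm:leave}.

\medskip
\textbf{Step 4.} Repeat Steps 2 and 3 with all arcs reversed, using the same pieces.
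\end{tcolorbox}

\paragraph{Answering a query.} We define a recursive procedure $\Len(u,v,C)$, reading any $C>C_{\max}$ as $C_{\max}$. Suppose $j=\rank(u)\le\rank(v)$; the other case is symmetric and uses Step 4. Let $R$ be the level-$(j+1)$ piece containing $u$, so that $u\in S(R)$. If $v\in R$, then also $v\in S(R)$, and we return the stored value $f_C(u,v)$. Otherwise we return
\[
\min_s\ \bigl\{f_{\beta C}(u,s)+\Len(s,v,\beta C)\bigr\},
\]
where $s$ ranges over the sites listed by Lemma~\ref{lm:leave}. An empty minimum is $\infty$.

Put $\alpha_0=(2\beta)^{2D}$. On query $(u,v,B)$, find the least $C\in\mathcal C$ with $\Len(u,v,C)\le B$ and return $\alpha_0C$. If there is no such $C$, return $\infty$.

\subsubsection{Query time and stretch analysis}

A site of a level-$(j+1)$ piece has rank at least $j+1$. Each recursive call thus raises the sum of the two ranks, and the recursion has depth at most $2D$. A call takes $\tO(m^{D+1})$ time and makes $\tO(m)$ further calls. The query time is $\tO(m^{3D+1})=\tO(n^{4/D})=O(n^\delta)$.

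\begin{lemma}\label{lm:len}
For all $u,v\in V$ and $C\in\mathcal C$, we have $f_{\alpha_0C}(u,v)\le\Len(u,v,C)\le f_C(u,v)$.
\end{lemma}

\begin{proof}
The upper bound follows from~\eqref{eq:leave} by induction. For the lower bound, we show that a finite value returned by a call of depth at most $h$ is the length of a walk of cost at most $(2\beta)^hC$. This is clear for a table lookup. Otherwise the walk has cost at most $\beta C+(2\beta)^{h-1}\beta C\le(2\beta)^hC$.
\end{proof}

If the oracle returns $\alpha_0C$, the lower bound in Lemma~\ref{lm:len} gives $\opt(u,v,B)\le\alpha_0C$. Conversely, suppose $\opt(u,v,B)$ is finite. The least $C'\in\mathcal C$ with $C'\ge\opt(u,v,B)$ satisfies $C'\le2\,\opt(u,v,B)$ and $\Len(u,v,C')\le B$. So the oracle finds some $C\le C'$. The stretch is $2\alpha_0=2^{O(D^3)}$.

\subsubsection{Space analysis}

Step 1 uses $O(n)$ words and Step 2 uses $\tO(nb^3)$. By~\eqref{eq:size}, Step 3 uses $\tO(nbm)$. Step 4 doubles these amounts. The total is $\tO(n^{1+3/D})=O(n^{1+\delta})$.

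\subsubsection{Preprocessing}

Costs are polynomially bounded. Hence every value $f_C(u,v)$ and every walk selected in Lemma~\ref{lm:library} comes from a shortest path computation on polynomially many states. All walks have polynomially many edges, so the fans and search trees can be built explicitly. The subsets in Lemma~\ref{lm:leave} are redrawn until every light vertex is assigned, which takes $O(1)$ trials in expectation. The finished oracle is deterministic and always correct. This completes the proof of Theorem~\ref{thm:main}.

\section{Stretch Below $4/3$: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

In set disjointness, we preprocess a family of sets of total size $N$, and a query asks whether two given members intersect. The \emph{Strong Set Disjointness Conjecture} of Goldstein, Kopelowitz, Lewenstein, and Porat~\cite{GKLP17} states that query time $\tau$ requires space $\tilde\Omega(N^2/\tau^2)$.

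\begin{lemma}\label{lm:grid}
For $F_1,\dots,F_M\subseteq\{1,\dots,k\}$, there are an undirected planar graph with $O(Mk)$ vertices and weights $O(M+k)$, vertices $u_i,v_j$, and budgets $B_{ij}$ computable in constant time, such that $\opt(u_i,v_j,B_{ij})=3$ if $F_i\cap F_j\ne\emptyset$, and $\opt(u_i,v_j,B_{ij})\ge4$ otherwise.
\end{lemma}

\begin{proof}
Let $g=3(M+k)$ and $\Lambda=7g$. Take the grid on $\{0,\dots,2M\}\times\{0,\dots,k+1\}$, whose edges have length $\Lambda$ and cost $0$. We add diagonals, each of length $2\Lambda$ minus its \emph{gain}. For every $i$ and every $y\in F_i$, add
\begin{itemize}
\item a left diagonal from $(i-1,y-1)$ to $(i,y)$, with cost $1$ and gain $g-i+y$;
\item a right diagonal from $(M+i-1,y)$ to $(M+i,y+1)$, with cost $2$ and gain $3g+i-y$.
\end{itemize}
Each cell has at most one diagonal, so the graph is planar. Let $u_i=(i-1,0)$ and $v_j=(M+j,k+1)$. Let $\Delta$ be their $\ell_1$-distance, and put $B_{ij}=\Lambda\Delta-(4g+j-i)$.

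Consider a $u_i$-to-$v_j$ path of cost at most $3$ and length at most $B_{ij}$. Its length is $\Lambda\Delta$, minus its total gain, plus at least $2\Lambda$ for each step that decreases a coordinate. The total gain is at most $12g<2\Lambda$. So the path is monotone, and its gain is at least $4g+j-i>4g-M$.

Left diagonals alone gain at most $3g+3k$, and a right diagonal alone gains at most $3g+M$. Both are below $4g-M$. The path therefore uses one left diagonal, for some $y\in F_{i'}$, and one right diagonal, for some $y'\in F_{j'}$. Monotonicity gives $i'\ge i$, $j'\le j$, and $y\le y'$. The gain is $4g+j'-i'+y-y'$, so all three inequalities are equalities. Thus $y\in F_i\cap F_j$, and the cost is $3$. Conversely, a common element gives a monotone path of cost $3$ and length $B_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose such an oracle exists, and put $\eta=\xi/12$. We solve set disjointness with query time $O(N^\eta)$.

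If one of the two sets has at most $N^\eta$ elements, look them up in a hash table for the other. For pairs in which both sets are larger and one has at least $N^{2\eta}$ elements, store the answers. There are $O(N^{2-3\eta})$ such pairs.

In the remaining pairs, both sets have fewer than $N^{2\eta}$ elements. A random map of the universe to $\{1,\dots,k\}$, with $k=\lceil2N^{4\eta}\rceil$, keeps such a disjoint pair disjoint with probability at least $1/2$. Fix $O(\log N)$ maps so that every such pair stays disjoint under one of them. For each map, build the oracle on the graph of Lemma~\ref{lm:grid}, which has $O(N^{1+4\eta})$ vertices. An oracle of stretch below $4/3$ answers less than $4$ exactly when the two images intersect. The original sets intersect exactly when this happens for every map.

These queries take $O(N^{(1+4\eta)\eta/2}\log N)=O(N^\eta)$ time. The oracles use $\tO(N^{(1+4\eta)(2-\xi)})=\tO(N^{2-4\eta})$ space. The total space is $O(N^{2-3\eta})$, whereas the conjecture requires $\tilde\Omega(N^{2-2\eta})$.
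\end{proof}

\section{Oracles with Budget Slack: Proof of Theorem~\ref{thm:slack}}

We use the following form of Thorup's decomposition.

\begin{lemma}[Thorup~\cite{Tho04}, Sections 2 and 3]\label{lm:thorup}
Given a planar digraph with non-negative weights and $\Delta>0$, one can give each vertex a list of $O(\log n)$ directed paths of weight at most $\Delta$, so that every $u$-to-$v$ path of weight at most $\Delta$ meets a path on the lists of both $u$ and $v$.
\end{lemma}

Indeed, Thorup's layering places every path of weight at most $\Delta$ in three consecutive layers. Each such triple is separated recursively by $O(1)$ directed paths of weight at most $\Delta$. A vertex lists the separators of the components that contain it, and the first separator to meet a path is listed by both its ends.

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Define length scales $\mathcal L$ in the same way as $\mathcal C$. For $(L,C)\in\mathcal L\times\mathcal C$, delete the arcs with $\ell(e)>L$ or $c(e)>C$. Give the others weight $\ell(e)/L+c(e)/C$, with $0/0=0$, and apply Lemma~\ref{lm:thorup} with $\Delta=2$. Partition the vertices of each listed path into $O(1/\eps)$ subpaths of weight at most $\eps$.

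Consider a vertex $u$, a subpath $Q$ from its list, and integers $0\le p,q\le\lceil1/\eps\rceil$. Store the position of the first vertex of $Q$ that $u$ reaches with length at most $p\eps L$ and cost at most $q\eps C$. Also store the position of the last vertex of $Q$ that reaches $u$ within these bounds. The space is $O(n\eps^{-3}\log^3n)$.

On query $(u,v,B)$, we may assume that $B$ is an integer no larger than the total length. Let $L$ be the least scale with $L\ge B$. Try every $C$, every subpath $Q$ common to $u$ and $v$, and all $(p,q)$ and $(p',q')$. If the first vertex for $(u,p,q)$ is no later on $Q$ than the last vertex for $(v,p',q')$, there is a $u$-to-$v$ walk of length at most $(p+p'+1)\eps L$ and cost at most $(q+q'+1)\eps C$. Return the least cost bound among those whose length bound is at most $B+3\eps L$. This takes $O(\eps^{-5}\log^2n)$ time. Since $L\le2B$, the answer is at least $\opt(u,v,(1+6\eps)B)$.

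If $\opt(u,v,B)$ is finite, let $C$ be the least scale that is at least this value. An optimal path has weight at most $2$, so it meets a common subpath $Q$. Split it at a vertex of $Q$, and round the lengths and costs of both parts up to multiples of $\eps L$ and $\eps C$. This combination is accepted, and its cost bound is at most $\opt(u,v,B)+3\eps C\le(1+6\eps)\opt(u,v,B)$. Replacing $\eps$ by $\eps/6$ finishes the proof.
\end{proof}

\begin{thebibliography}{GMWW18}
\small
\bibitem[ABK25]{ABK25} V.~Ashvinkumar, A.~Bernstein, and A.~Karczmarz. Faster approximation algorithms for restricted shortest paths in directed graphs. SODA 2025.
\bibitem[AD16]{AD16} A.~Abboud and S.~Dahlgaard. Popular conjectures as a barrier for dynamic planar graph algorithms. FOCS 2016.
\bibitem[Ash26]{Ash26} V.~Ashvinkumar. A deterministic near-linear time approximation algorithm for restricted shortest paths in directed graphs. arXiv:2610.18337.
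\bibitem[Ber12]{Ber12} A.~Bernstein. Near linear time $(1+\eps)$-approximation for restricted shortest paths in undirected graphs. SODA 2012.
\bibitem[Cab19]{Cab19} S.~Cabello. Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs. \emph{ACM Trans. Algorithms} 15(2), 2019.
\bibitem[CDW17]{CDW17} V.~Cohen-Addad, S.~Dahlgaard, and C.~Wulff-Nilsen. Fast and compact exact distance oracle for planar graphs. FOCS 2017.
\bibitem[CGMW19]{CGMW19} P.~Charalampopoulos, P.~Gawrychowski, S.~Mozes, and O.~Weimann. Almost optimal distance oracles for planar graphs. STOC 2019.
\bibitem[CJ26]{CJ26} C.~Chekuri and R.~Jain. Length-constrained network design in planar digraphs. arXiv:2607.25811.
\bibitem[CS89]{CS89} K.~Clarkson and P.~Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem[Fil21]{Fil21} A.~Filtser. Hop-constrained metric embeddings and their applications. FOCS 2021.
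\bibitem[Fre87]{Fre87} G.~Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.} 16(6), 1987.
\bibitem[GKLP17]{GKLP17} I.~Goldstein, T.~Kopelowitz, M.~Lewenstein, and E.~Porat. Conditional lower bounds for space/time tradeoffs. WADS 2017.
\bibitem[GMWW18]{GMWW18} P.~Gawrychowski, S.~Mozes, O.~Weimann, and C.~Wulff-Nilsen. Better tradeoffs for exact distance oracles in planar graphs. SODA 2018.
\bibitem[Has92]{Has92} R.~Hassin. Approximation schemes for the restricted shortest path problem. \emph{Math. Oper. Res.} 17(1), 1992.
\bibitem[HH25]{HH25} D~E.~Hershkowitz and R.~Z.~Huang. Planar length-constrained minimum spanning trees. arXiv:2510.09002.
\bibitem[HHJK26]{HHJK26} D~E.~Hershkowitz, R.~Z.~Huang, R.~Jain, and M.~Korimilli. A little length slack goes a long way in planar length-constrained network design. arXiv:2611.17201.
\bibitem[HHZ21]{HHZ21} B.~Haeupler, D~E.~Hershkowitz, and G.~Zuzic. Tree embeddings for hop-constrained network design. STOC 2021.
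\bibitem[KMS13]{KMS13} P.~Klein, S.~Mozes, and C.~Sommer. Structured recursive separator decompositions for planar graphs in linear time. STOC 2013.
\bibitem[LP21]{LP21} Y.~Long and S.~Pettie. Planar distance oracles with better time-space tradeoffs. SODA 2021.
\bibitem[LR01]{LR01} D.~Lorenz and D.~Raz. A simple efficient approximation scheme for the restricted shortest path problem. \emph{Oper. Res. Lett.} 28(5), 2001.
\bibitem[LT79]{LT79} R.~Lipton and R.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36(2), 1979.
\bibitem[Mil86]{Mil86} G.~Miller. Finding small simple cycle separators for 2-connected planar graphs. \emph{J. Comput. Syst. Sci.} 32(3), 1986.
\bibitem[MP26]{MP26} S.~Mozes and D.~Prigan. Distances in planar graphs are almost for free! arXiv:2603.26313.
\bibitem[Sto12]{Sto12} S.~Storandt. Route planning for bicycles: exact constrained shortest paths made practical via contraction hierarchy. ICAPS 2012.
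\bibitem[Tho04]{Tho04} M.~Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{J. ACM} 51(6), 2004.
\bibitem[UY91]{UY91} J.~Ullman and M.~Yannakakis. High-probability parallel transitive-closure algorithms. \emph{SIAM J. Comput.} 20(1), 1991.
\bibitem[WXYL16]{WXYL16} S.~Wang, X.~Xiao, Y.~Yang, and W.~Lin. Effective indexing for approximate constrained shortest path queries on large road networks. \emph{PVLDB} 10(2), 2016.
\end{thebibliography}

\end{document}
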